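# Stabilizing coalitions. How strong must an alliance be?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galam's spin glass model of coalition forming is studied for $N$ countries whose historical couplings are random with unit variance. His condition for a single stable partition, that alliance links exceed these couplings, is replaced by sharp ones. Let all links have strength $C$, and let up to $k$ countries change sides together. Rival stable partitions then disappear at $C=\max\{h_*\sqrt N/k,\sqrt{2\log N/N}\}$, where $h_*=0.3513\ldots$, provided $k$ grows, or $N$ is even and there is no pressure. For links between these two scales, the deepest rival is protected by a barrier $h_*^2N/2C$. If unequal links are allowed, the least total strength which removes all rivals under single moves is $N^{3/2}\sqrt{(\log N)/2}$. It is attained with one leading country. The lower bounds involving $h_*$ use a computer-assisted theorem of Minzer, Sah and Sawhney.

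## 1 Introduction

Spin glasses entered the study of international alliances some thirty years ago [2,3]. Galam [1] argued that historical couplings alone leave coalitions unstable, and that global alliances restore a single stable partition once their links $C_{ij}$ exceed the couplings $|J_{ij}|$. This condition does make the allied partition the ground state. But his dynamics stops at any local minimum, and the condition does not exclude other local minima.

Later work has dealt with parts of this question.

- For fully farsighted countries, stability amounts to the absence of frustrated circles [4]. This is a different notion from the one used here.
- In dense random ferromagnets a random start avoids the local minima [5], although they are found numerically [6].
- The ground state threshold $\sqrt{2\log N/N}$ is known from $\mathbb Z_2$ synchronization [7], where continuous relaxations have no spurious minima near it [8].
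- The constant $h_*$ is the largest possible gap of a spin glass state. It was predicted in [9] and established in [10,11]; see also [12]. For $\pm1$ couplings, even $N$ and single moves, the existence of rival partitions for $C<(h_*-\delta)\sqrt N$ is a direct consequence of [10].

We determine how strong an alliance must be to prevail from every starting point. We obtain the threshold for group moves of any size, the height of the deepest barrier, and the cheapest alliance. To our knowledge these three results are new.

The paper proceeds as follows. Section 2 describes the model. Section 3 collects what is needed about the historical couplings alone. The cold war with equal links is solved in Section 4. Section 5 treats unequal links and the role of a leader. The last section lists what remains open.

## 2 Description of the model

Country $i$ chooses a side $\eta_i=\pm1$ and has a fixed natural belonging $\epsilon_i=\pm1$. A pair has a historical coupling $J_{ij}$ and an alliance link $C_{ij}\ge0$. A pressure $b\ge0$ pushes each country to its natural side. This is the coherent case of [1], with equal pressures. With $\tau_i=\epsilon_i\eta_i$, $G_{ij}=\epsilon_i\epsilon_jJ_{ij}$ and $G_{ii}=0$, the total cost is

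$$H(\tau)=-\sum_{i<j}(G_{ij}+C_{ij})\tau_i\tau_j-b\sum_i\tau_i. \tag{1}$$

The allied partition is $\tau=\pm\mathbf 1$. The cost of country $i$ is the sum of the terms containing $\tau_i$. When a group $T$ changes sides, the cost of a member $i$ and the total cost change by

$$\Delta_i=2\tau_i\Big(\sum_{j\notin T}(G_{ij}+C_{ij})\tau_j+b\Big),\qquad \Delta H=\sum_{i\in T}\Delta_i. \tag{2}$$

The move is *unanimous* if $\Delta_i<0$ for every $i\in T$. A *$k$-trap* is a configuration other than $\pm\mathbf 1$ in which no group of at most $k$ countries can lower $H$. These notions correspond to strong equilibria [13] and to multi-spin-flip stable states [14]. A $k$-trap admits no unanimous move of at most $k$ countries. We will exhibit unanimous moves above the threshold and traps below it, so the threshold is the same for both notions.

As an illustration, take $|J_{ij}|\le1$, $C_{ij}=C$, $b=0$, $N$ even and $k\le N/2$. Then *no history has a $k$-trap if and only if $C>(N-k)/k$.*

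Indeed, suppose the inequality holds and the smaller side has $1\le m\le N/2$ members. Moving $t=\min(k,m)$ of them gives
$$\Delta_i/2\le(m-t)(C+1)-(N-m)(C-1)\le N-k(C+1)<0.$$
Conversely, take $\tau$ balanced and $G_{ij}=\tau_i\tau_j$. Any $t\le k$ countries then have $\Delta H\ge2t(N-t-Ct)$, which is nonnegative when $C\le(N-k)/k$. So against the worst history, Galam's condition $C>1$ is exact when half of the world can move at once.

From now on the history is random. Write $\ell=\log N$. The $J_{ij}$, $i<j$, are independent, with

$$\mathbb EJ_{ij}=0,\qquad \mathbb EJ_{ij}^2=1,\qquad |J_{ij}|\le B,\qquad 1\le B\le\sqrt N/\ell^{25}. \tag{3}$$

The $G_{ij}$ then satisfy (3) as well. This covers $\pm1$ couplings, and couplings which are zero, cooperative or conflicting with mean degree at least $\ell^{50}$. Gaussian couplings are covered by conditioning on $\max|J_{ij}|\le\ell$ and rescaling by $1+o(1)$. The exponent 25 is not optimized.

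We write whp for "with probability tending to one", and take $N$ large throughout. The letters $K$ and $c$ denote positive constants which may depend on fixed parameters. Finally,

$$M=\sum_i\tau_i,\qquad s_i=\frac{\tau_i}{\sqrt N}\sum_jG_{ij}\tau_j,\qquad R_i=\sum_jG_{ij},\qquad Q_T=\sum_{i,j\in T}G_{ij}\tau_i\tau_j .$$

A configuration is *$h$-gapped* if $s_i\ge h$ for all $i$.

## 3 Historical couplings alone

We use the Bernstein, bounded differences, Gaussian concentration, Sudakov and Bonami–Beckner inequalities in their standard forms [15].

**Lemma 1.** *There is a sequence $\varepsilon_N\to0$ such that the following hold whp.*

1. *$\|G\|\le3\sqrt N$. In particular $\sum_is_i^2\le9N$ for every $\tau$.*
2. *$|R_i|\le\sqrt{2N\ell}+\sqrt N$ for all $i$.*
3. *$|Q_T|\le\varepsilon_N|T|\sqrt N$ for all $\tau$ and all $T$ with $|T|\le N/\sqrt\ell$.*
4. *Given $\delta\in(0,1)$ and a nonrandom set $A$ of at least $N/\ell$ countries, some $i\in A$ has $R_i<-(1-\delta)\sqrt{2N\ell}$.*

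*Proof.* Part 1 follows from Vu's bound $\|G\|\le2\sqrt N+KB^{1/2}N^{1/4}\ell$, which holds whp for $B\le c\sqrt N/\ell^2$ [16]. Part 2 is Bernstein's inequality with a union bound.

For part 3 put $t=|T|$ and $y=2t\log(2eN/t)$. Bernstein's inequality gives $|Q_T|\le2t\sqrt y+2By$ except with probability $2e^{-y}$. This bound is $o(t\sqrt N)$, uniformly in the stated range. There are at most $e^{y/2}$ choices of $T$ and of the signs on $T$, and $\sum_te^{-y/2}\to0$.

For part 4 shrink $A$ to size $\lceil N/\ell\rceil$. By Bernstein's inequality, whp $|\sum_{j\in A}G_{ij}|\le3\sqrt N$ for all $i\in A$. The sums $\sum_{j\notin A}G_{ij}$, $i\in A$, are independent. Since $B\sqrt{\ell/N}\to0$, Kolmogorov's lower exponential bound [17] shows that each is below $-(1-\delta/2)\sqrt{2N\ell}$ with probability at least $N^{-(1-\delta/2)^2-o(1)}$. Whp one of them is. ∎

The next lemma is a form of Lindeberg's method [18].

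**Lemma 2.** *Let $F>0$ be a function of $n$ independent variables, each standard Gaussian or satisfying (3). Suppose $|\partial_a^r\log F|\le\lambda^r$ for every variable $a$ and $r=1,2,3$, with $\lambda B\le1$. Then changing the laws within this class changes $\mathbb E\log F$ and $\log\mathbb EF$ by at most $Kn\lambda^3B$.*

*Proof.* Change one variable $x$ at a time, with the others fixed. The first two moments agree, and $\mathbb E|x|^3e^{\lambda|x|}\le KB$. Taylor's formula gives the claim for $\mathbb E\log F$. Also $|F'''(x)|\le5\lambda^3e^{\lambda|x|}F(0)$ and $\mathbb EF(x)\ge F(0)/e$. So each replacement multiplies $\mathbb EF$ by at most $1+K\lambda^3B$, in either direction. ∎

### 3.1 The two sides cannot both have a large gap

Let $\Phi$ be the standard normal distribution function, and set

$$\Sigma(g_+,g_-)=\log2+\max_x\Big\{-\frac{x^2}2+\frac12\log\Phi(x-g_+)+\frac12\log\Phi(x-g_-)\Big\}. \tag{4}$$

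This function is symmetric and strictly decreasing in each argument. The constant $h_*$ is defined by $\Sigma(h_*,h_*)=0$. It equals $0.3513\ldots$ [10,11].

Since $\log\Phi$ is concave, the bracket in (4) is jointly concave in $(x,g_+,g_-)$. Hence $\Sigma$ is concave, and

$$\Sigma(h-v,h+v)\ \text{ is nonincreasing in }|v|. \tag{5}$$

Thus nothing is gained by trading the gap of one side against that of the other.

**Proposition 3.** *For each $\sigma>0$ there is $\rho>0$ with the following property. Fix $\tau$ with $|M|\le\rho N$, and $g_\pm\in[-12,12]$ with $\Sigma(g_+,g_-)\le-\sigma$. The probability that fewer than $2\rho N$ countries have $s_i<g_{\tau_i}$ is at most $2^{-N}e^{-\rho N}$.*

For equal gaps and balanced configurations, a statement of this kind is proved in [11]. The Gaussian representation below is the usual one for counting local minima [19].

*Proof.* Assume $\sigma\le1$. Take a smooth $u:\mathbb R\to[0,1]$ with $u=1$ on $(-\infty,-\gamma]$ and $u=0$ on $[0,\infty)$. Put $F=\exp(-\beta\sum_iu(s_i-g_{\tau_i}))$. On the event in question, $F\ge e^{-2\beta\rho N}$.

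By Lemma 2 with $\lambda=K/\sqrt N$, we may compute $\mathbb EF$ with Gaussian couplings, at the price of a factor $e^{o(N)}$. The $s_i$ then have variance $1-1/N$ and covariance $1/N$. So $s_i=\alpha z_i+x$, where $\alpha^2=1-2/N$, the $z_i$ are independent standard Gaussians, and $x$ is an independent centered Gaussian of variance $1/N$.

Given $x$, the $i$th factor of $F$ has mean at most $\Phi((x-g_{\tau_i}+\gamma)/\alpha)+e^{-\beta}$. Choose $\gamma$ small and $\beta$ large, so that this is at most $e^{\sigma/4}\Phi(x-g_{\tau_i})$ whenever $|x|\le2$. Each side has $N/2+O(\rho N)$ members. Integration over $x$ therefore gives
$$\mathbb EF\le2e^{-2N}+2\sqrt N\,2^{-N}e^{-(3\sigma/4-K\rho)N}.$$
Markov's inequality finishes the proof when $\rho$ is small. ∎

### 3.2 Gapped configurations exist

We use the following result of Minzer, Sah and Sawhney [10, Theorem 1.3], whose constant $\gamma_{\rm crit}$ is $h_*/\sqrt2$.

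> **(MSS)** For every $\varepsilon>0$, the random graph $G(N,1/2)$ whp has a partition into two parts, of sizes differing by at most one, in which every vertex has at least $(h_*/2-\varepsilon)\sqrt N$ more neighbours in its own part than in the other.

Its authors prove it given a hypothesis on the maxima of an explicit function of three variables (their Assumption 1.5). They verify that hypothesis by computer, partly in interval arithmetic and partly in floating point. Everything below that is marked (MSS) inherits this dependence.

For fair $\pm1$ couplings, (MSS) says that an $h$-gapped configuration exists whp for every $h<h_*$. We need the same for all laws in (3), with prescribed $M$. The Gaussian case was conjectured in [11].

**Proposition 4 (MSS).** *Let $h<h_*$, and let $M_0\equiv N\pmod 2$ satisfy $|M_0|\le2N/\ell^{25}$. Whp at least $\exp(N/\ell^3)$ configurations with $M=M_0$ are $h$-gapped.*

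*Proof.* Fix $h<h_1<h_2<h_*$ and put $\theta=\ell^{-2}$. We first turn one gapped configuration into many. We then transfer a smoothed count to general couplings, and finally remove the smoothing.

*Step 1. Many configurations for $\pm1$ couplings.* Let $\mathcal F_a(G)$ be the set of $a$-gapped configurations. Put $f_\tau(G)=1/|\mathcal F_{h_2}(G)|$ if $\tau\in\mathcal F_{h_2}(G)$, and $f_\tau(G)=0$ otherwise. The gauge change $G_{ij}\to g_ig_jG_{ij}$, $\tau_i\to g_i\tau_i$, with $g_i=\pm1$, preserves the law of $G$ and every $s_i$. Hence $\mathbb Ef_\tau\le2^{-N}$.

Obtain $G'$ by resampling each coupling with probability $\theta$, and set $\pi_\tau(G)=\mathbb E[f_\tau(G')\mid G]$. Since $0\le f_\tau\le1$, the Bonami–Beckner inequality gives
$$\mathbb E\pi_\tau^2\le(\mathbb Ef_\tau)^{2/(1+(1-\theta)^2)}\le2^{-N(1+\theta/2)}.$$
So whp $\sum_\tau\pi_\tau^2\le N2^{-\theta N/2}$.

The pair $(G,G')$ is exchangeable. Given $G'$ and $\tau\in\mathcal F_{h_2}(G')$, each $s_i$ computed with $G$ has mean at least $(1-\theta)h_2$ and variance at most $2\theta$. By Bernstein's inequality, $\tau\in\mathcal F_{h_1}(G)$ except with probability $Ne^{-c\ell^2}$. By (MSS), the sum $\sum_{\tau\in\mathcal F_{h_1}(G)}\pi_\tau$ therefore has mean tending to 1. It is at most 1, so whp it exceeds $1/2$. Cauchy–Schwarz now gives $|\mathcal F_{h_1}(G)|\ge e^{\theta N/4}$ whp.

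*Step 2. A smoothed count.* Take $u=w^4$, where $w:\mathbb R\to[0,1]$ is smooth, $w=1$ on $(-\infty,h]$ and $w=0$ on $[h_1,\infty)$. Then $u'^2\le Ku$ and $|u''|\le K\sqrt u$. For $\ell^6\le\beta\le\ell^7$ define
$$U=\sum_iu(s_i),\qquad Z_\beta=\sum_{\tau:\,M=M_0}e^{-\beta U},$$
and let $Z^{\rm all}_\beta$ be the sum over all $\tau$. One coupling changes the logarithm of either sum by at most $K\beta B/\sqrt N$. By bounded differences, either logarithm is within $N/\ell^3$ of its mean, except with probability

$$2\exp\big(-cN/(\ell^{20}B^2)\big). \tag{6}$$

Take first $\pm1$ couplings, so that $B=1$. Step 1 gives $\mathbb E\log Z_\beta^{\rm all}\ge\theta N/4-N/\ell^3$. By gauge symmetry, $Z_\beta/Z_\beta^{\rm all}$ has mean equal to the fraction $p$ of configurations with $M=M_0$, and $p\ge e^{-KN/\ell^{50}}$. This ratio is at most 1, so it is at least $p/2$ with probability at least $p/2$. That is much larger than (6). Hence $\mathbb E\log Z_\beta\ge\theta N/4-4N/\ell^3$.

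Lemma 2 with $\lambda=K\beta/\sqrt N$ transfers this to any law in (3), with error at most $KN/\ell^4$. Thus $\mathbb E\log Z_\beta\ge\theta N/5$.

The function $\mathbb E\log Z_\beta$ is nonincreasing in $\beta$ and lies in $[0,N]$. Put $\zeta=1/\lfloor\log_2\ell\rfloor$. Among the values $2^j\ell^6\le\ell^7$, $j\ge1$, we can fix a $\beta$ with $\mathbb E\log(Z_{\beta/2}/Z_\beta)\le\zeta N$. By (6), with probability at least $1-N^{-3}$,

$$\log Z_\beta\ge\theta N/6,\qquad \log(Z_{\beta/2}/Z_\beta)\le2\zeta N. \tag{7}$$

*Step 3. Removing one country.* Fix $i$. For $j\ne i$ let $s_j^0$ be $s_j$ without the term $\xi_j=\tau_i\tau_jG_{ij}/\sqrt N$. Put $U^0=\sum_{j\ne i}u(s_j^0)$. Let $Z^0_\beta$ and $\mu$ be the corresponding partition function and Gibbs measure on $\{M=M_0\}$.

We always have $\beta|U-U^0|\le KN/\ell^{18}$. So (7) implies
$$\log Z^0_\beta\ge\theta N/7,\qquad \log(Z^0_{\beta/2}/Z^0_\beta)\le3\zeta N.$$
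These two inequalities do not involve row $i$ of $G$. Condition on the other couplings and assume both. Then every atom of $\mu$ is at most $e^{-\theta N/7}$. By Markov's inequality applied to $e^{\beta U^0/2}$, we also have $\mu(\beta U^0>8\zeta N)\le e^{-\zeta N}$.

Write $\beta U=\beta U^0+\beta u(s_i)+D$, where
$$D=\sum_{j\ne i}D_j,\qquad D_j=\beta\,[u(s_j^0+\xi_j)-u(s_j^0)].$$
For fixed $\tau$ the $D_j$ are independent, and $|D_j|\le K\ell^{-18}\le1$. Taylor's formula gives
$$|\mathbb ED_j|\le\frac{K\beta}N\Big(\sqrt{u(s_j^0)}+\ell^{-25}\Big),\qquad \mathbb ED_j^2\le\frac{K\beta^2}N\big(u(s_j^0)+\ell^{-50}\big).$$
If $\beta U^0\le8\zeta N$, the inequality $e^x\le1+x+x^2$ for $|x|\le1$ yields
$$\log\mathbb Ee^{\pm D}\le K\sqrt{\zeta\beta}+K\zeta\beta+o(1)=o(\beta).$$
For the other $\tau$ we use $|D|\le KN/\ell^{18}=o(\zeta N)$. Thus $\mathbb E\mu(e^{\pm D})\le e^{o(\beta)}$. With probability at least $1-N^{-3}$ over row $i$,

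$$\mu(e^{D})\le e^{\beta/10},\qquad \mu(e^{-D})\le e^{\beta/10}. \tag{8}$$

*Step 4. The removed country can be satisfied.* We claim that with probability at least $1-N^{-3}$ over row $i$,

$$\mu(s_i\ge h_1)\ge e^{-\beta/10}. \tag{9}$$

Estimates of this type come from the perceptron [20,21]. Draw $m=\lceil e^{\beta/20}\rceil$ independent samples $\tau^a$ from $\mu$, and put $y^a=(\tau^a_i\tau^a_j)_{j\ne i}$. The law of $y^a$ has atoms at most $2e^{-\theta N/7}$. A Hamming ball of radius $N/\ell^3$ has $e^{o(\theta N)}$ points. So, except with probability $m^2e^{-\theta N/8}$, the $y^a$ are at pairwise distance greater than $N/\ell^3$. Fix such samples.

Let $g$ denote row $i$, so that $s_i(\tau^a)=g\cdot y^a/\sqrt N$. Put
$$\kappa=\log m,\qquad f(g)=\kappa^{-1}\log\sum_ae^{\kappa s_i(\tau^a)}.$$
The function $f$ is 1-Lipschitz and lies between $\max_as_i(\tau^a)$ and that maximum plus 1. For Gaussian $g$, Sudakov's inequality gives $\mathbb Ef\ge c\sqrt{\kappa/\ell^3}\ge c'\ell^{3/2}$. Gaussian concentration gives $\mathbb Ee^{-f}\le e^{1/2-\mathbb Ef}$. By Lemma 2 with $\lambda=K\kappa/\sqrt N$, the true law of $g$ changes this by a factor $1+o(1)$.

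Hence the probability that all samples have $s_i<h_1$ is at most $e^{-c\ell^{3/2}}$. But when (9) fails, all samples have $s_i<h_1$ with conditional probability at least $1-me^{-\beta/10}\ge1/2$. This proves the claim.

*Step 5. Removing the smoothing.* By (8), $\mu(D>\beta/4)\le e^{-3\beta/20}$. Together with (9), this gives
$$Z_\beta/Z^0_\beta=\mu\big(e^{-\beta u(s_i)-D}\big)\ge\tfrac12e^{-\beta/10-\beta/4}.$$
By (8) again, configurations with $s_i<h$ contribute at most $e^{-9\beta/10}$ to this ratio. They therefore carry at most a fraction $e^{-\beta/2}$ of $Z_\beta$.

A union bound over $i$ shows that whp the $h$-gapped configurations carry at least half of $Z_\beta$. Each has weight at most 1. By (7) there are at least $\frac12e^{\theta N/6}$ of them. ∎

## 4 Cold war with equal links

In this section $C_{ij}=C$ and $0\le b\le CN/\ell^{25}$. Fix $\delta\in(0,1/2)$, let $k=k(N)\ge1$, and put
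$$C_*=\max\Big\{\frac{h_*\sqrt N}k,\ \sqrt{\frac{2\ell}N}\Big\}.$$

**Theorem 5.**

*(a) If $C\ge(1+\delta)C_*$, then whp every configuration other than $\pm\mathbf 1$ admits a unanimous move of at most $k$ countries. In particular there is no $k$-trap, and every maximal sequence of such moves ends in the allied partition.*

*(b) (MSS) Suppose that $k\to\infty$, or that $N$ is even and $b=0$. If $C\le(1-\delta)C_*$, then whp there is a $k$-trap.*

Put $v=(CM+b)/\sqrt N$. Equation (2) becomes

$$\frac{\Delta_i}2=\sqrt N(s_i+v\tau_i)-\tau_i\sum_{j\in T}(G_{ij}+C)\tau_j, \tag{10}$$

$$\frac{\Delta H}2=\sqrt N\sum_{i\in T}(s_i+v\tau_i)-C\Big(\sum_{i\in T}\tau_i\Big)^2-Q_T. \tag{11}$$

A group of $t$ countries on one side gains $Ct^2$ in (11) by moving together, and pays about $t\sqrt N$ times the gap. Two lemmas make this balance exact. The first rules out a firmly held minority.

**Lemma 6.** *Let $C\ge(1+\delta)\sqrt{2\ell/N}$. Whp every $\tau\ne\mathbf 1$ has a country with $\tau_i=-1$ and $s_i<\max\{6,(CM-b)/\sqrt N\}$.*

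*Proof.* Suppose not. Let $S=\{i:\tau_i=-1\}$ and $m=|S|\ge1$. From $\sum s_i^2\le9N$ we get $m\le N/4$, so $M\ge N/2$. Then $s_i\ge\sqrt\ell/3$ on $S$, and the same inequality gives $m\le81N/\ell$. Hence $M=(1-o(1))N$, and $\sqrt Ns_i\ge(1+\delta/2)\sqrt{2N\ell}$ on $S$. But Lemma 1 gives
$$\sqrt N\sum_{i\in S}s_i=-\sum_{i\in S}R_i+2\sum_{i,j\in S}G_{ij}\le m\big(\sqrt{2N\ell}+7\sqrt N\big),$$
a contradiction. ∎

**Lemma 7.** *Let $C\ge(1+\delta)\sqrt{2\ell/N}$ and $h_*<h<1$. There is $\rho>0$ such that whp, in every $\tau\ne\pm\mathbf 1$, either some country gains by moving alone, or at least $\rho N$ countries on one side have $s_i+v\tau_i<h$.*

*Proof.* If $|v|\le6$, then $|M|\le(6\sqrt N+b)/C=o(N)$. Apply Proposition 3 with $g_\pm=h\mp v$. By (5), $\Sigma(g_+,g_-)\le\Sigma(h,h)<0$. The numbers $g_\pm$ depend on $\tau$ but not on $G$, so a union bound over these $\tau$ gives the second alternative.

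Suppose $v>6$ and no country gains alone. By (10), every country with $\tau_i=-1$ has $s_i\ge v$. This contradicts Lemma 6. If $v<-6$, every country with $\tau_i=+1$ has $s_i\ge-v$, which contradicts Lemma 6 for $-\tau$. ∎

*Proof of Theorem 5(a).* Put $\gamma=\delta h_*/4$ and $k_0=\lceil(h_*+4\gamma)\sqrt N/C\rceil$. Then $k_0\le k$ and $k_0\le N/\sqrt\ell$. By Lemma 7, we may assume there is a set $T$ of $k_0$ countries on one side with $s_i+v\tau_i<h_*+\gamma$.

As long as some $i\in T$ has $\sum_{j\in T}G_{ij}<-\gamma\sqrt N$, remove it from $T$. Each removal raises $Q_T$ by more than $2\gamma\sqrt N$. Throughout, $|Q_T|\le\varepsilon_Nk_0\sqrt N$. So at most $\varepsilon_Nk_0/\gamma$ countries are removed. For each remaining member, (10) gives
$$\Delta_i/2<(h_*+2\gamma)\sqrt N-C(1-\varepsilon_N/\gamma)k_0<0.$$
The move is unanimous. Such moves lower $H$, so every sequence of them is finite. ∎

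*Proof of Theorem 5(b).* Suppose first that $C\le(1-\delta)\sqrt{2\ell/N}$. By part 4 of Lemma 1, some country has $R_i+C(N-1)+b<0$. It gains by leaving either of $\pm\mathbf 1$. Any ground state is then a $k$-trap.

Otherwise $Ck\le(1-\delta)h_*\sqrt N$ and $k\le N/\sqrt\ell$. Choose $M_0\equiv N\pmod2$ with $|M_0+b/C|\le1$. Take an $h$-gapped configuration with $M=M_0$ from Proposition 4. It has $|v|\sqrt N\le C$. By (11), every group of $t\le N/\sqrt\ell$ countries has

$$\Delta H\ge2t\big[(h-\varepsilon_N)\sqrt N-C(t+1)\big]. \tag{12}$$

If $N$ is even and $b=0$, then $M_0=0$ and $v=0$, so $t+1$ may be replaced by $t$. Take $h=(1-\delta/2)h_*$. Under either hypothesis of the theorem, $\Delta H>0$ for all $1\le t\le k$. ∎

Inequality (12) also shows that links just above $\max|J_{ij}|$ leave at least $\exp(N/\ell^3)$ traps for single moves, whatever the parity of $N$. Galam's condition is thus far stronger than the ground state requires, and far too weak for his dynamics.

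### 4.1 Depth of the traps

Let $\Gamma$ be the least number such that, from every $\tau$, one can reach $\pm\mathbf 1$ by single moves without $H$ ever exceeding $H(\tau)+\Gamma$. It measures the temporary loss that the world must accept to reach the allied partition from the worst start.

**Theorem 8.** *If $(1+\delta)\sqrt{2\ell/N}\le C=o(\sqrt N)$, then in probability*
$$\Gamma=(1+o(1))\,\frac{h_*^2N}{2C}.$$
*The lower bound uses (MSS).*

*Proof.* Fix a small $\gamma>0$, and put $h=h_*+\gamma$ and $k_0=\lceil(h_*+4\gamma)\sqrt N/C\rceil$. Start from $\tau\ne\pm\mathbf 1$. If no single move lowers $H$, move $k_0$ of the countries given by Lemma 7, one at a time. After $t$ moves, (11) gives
$$\Delta H\le2t\big[(h+\varepsilon_N)\sqrt N-Ct\big]\le\frac{(h+\varepsilon_N)^2N}{2C}.$$
The middle expression is negative at $t=k_0$. So we reach a lower cost, and we repeat until we arrive at $\pm\mathbf 1$. This proves the upper bound.

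For the lower bound take $h=h_*-\gamma$, and start from the configuration used in (12). Its Hamming distance from $\pm\mathbf 1$ is $(1/2-o(1))N$. Every path to $\pm\mathbf 1$ therefore passes through distance $t=\lfloor h\sqrt N/2C\rfloor$, and $t\to\infty$. At that point (12) gives $\Delta H\ge(1-o(1))h^2N/2C$. ∎

Take for instance $\pm1$ couplings and $C=2$, so that every pair agrees with the alliance. Groups of about $0.176\sqrt N$ countries are necessary and sufficient to remove all traps. The deepest trap has a barrier of about $0.031N$.

### 4.2 Even and odd worlds

The parity condition in Theorem 5(b) cannot be dropped.

**Corollary 9.** *Let $b=0$ and $0.33\sqrt N\le C\le0.35\sqrt N$. Whp there is a 1-trap if $N$ is even (MSS), and there is none if $N$ is odd.*

*Proof.* The even case is Theorem 5(b). Let $N$ be odd and put $a=C/\sqrt N$. Then $|v|\ge a$, because $|M|\ge1$. Traps with $|v|>6$ are excluded as in Lemma 7. A trap with $|v|\le6$ would have $s_i\ge a-v\tau_i$ for all $i$. By (5),
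$$\Sigma(a-v,a+v)\le\Sigma(0,2a)\le\Sigma(0,0.66).$$

We bound the last quantity using the tabulated values $\Phi(0.62)=0.7324$ and $\Phi(-0.04)=0.4840$. At $x=0.62$ the bracket in (4) is below $-0.710$, and its slope is less than $0.02$ in absolute value. Its second derivative is at most $-1$ everywhere, so its maximum is below $-0.709$. Hence $\Sigma(0,0.66)<0$. Proposition 3 and a union bound exclude these traps too. ∎

## 5 A single leading country

We now allow unequal links, set $b=0$, and let countries move alone. The links are chosen without knowledge of the history. Their total strength is $W=\sum_{i<j}C_{ij}$.

For $\pm1$ couplings, Galam's condition requires $W>\binom N2$. By Theorem 5, equal links in an even world need $W\approx0.176\,N^{5/2}$ to remove all traps. The true optimum is much smaller than both:
$$W_*=N^{3/2}\sqrt{\ell/2}.$$

**Theorem 10.** *Fix $\delta\in(0,1/2)$.*

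*(a) For any nonrandom links with $W\le(1-\delta)W_*$, whp some country gains by leaving the allied partition.*

*(b) Give every pair the link $C=(1+\delta/2)\sqrt{2\ell/N}$, and add $L=7\sqrt N$ to each link of country 1. Then $W\le(1+\delta)W_*$. Whp $\pm\mathbf 1$ are the only configurations in which no country gains by moving.*

Neither part uses (MSS).

*Proof.* (a) The numbers $d_i=\sum_{j\ne i}C_{ij}$ have average at most $(1-\delta)\sqrt{2N\ell}$. So at least $\delta N/2$ of them are at most $(1-\delta/2)\sqrt{2N\ell}$. By part 4 of Lemma 1, one of these countries has $R_i+d_i<0$.

(b) The equal links total at most $(1+\delta/2)W_*$. The extra links total at most $7N^{3/2}=o(W_*)$.

Let $\tau$ be a configuration in which no country gains by moving. By symmetry take $\tau_1=+1$. For the leader,
$$\sqrt Ns_1+(C+L)(M-1)\ge0.$$
Since $|s_1|\le3\sqrt N$, this forces $M\ge-3\sqrt N/7$, and so $CM\ge-\sqrt N$. For a country with $\tau_i=-1$,
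$$\sqrt Ns_i\ge L+C(M+1).$$
Every such country therefore has $s_i\ge\max\{6,CM/\sqrt N\}$. Lemma 6, with $\delta/2$ in place of $\delta$, gives $\tau=\mathbf 1$. Finally, no country gains by moving in a ground state, so $\pm\mathbf 1$ are the ground states and have the stated property. ∎

The traps of Section 4 live where the two sides nearly balance and the pull of the alliance vanishes. The leader follows even a small majority and pulls on everyone with a force larger than the available gap. The balance is then impossible. To leading order, removing every rival partition costs no more than making the allied partition stable at all.

## 6 Conclusion

We have turned Galam's stabilization condition into sharp thresholds. With equal links, the product of link strength and group size must exceed $h_*\sqrt N$, and the links must also exceed $\sqrt{2\log N/N}$. Weaker alliances leave rival partitions, and Theorem 8 gives the depth of the deepest one. With one leading country, single moves suffice at the smallest possible total strength.

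The statements are asymptotic in $N$ and concern the worst starting point. The lower bounds involving $h_*$ rest on the computer-assisted theorem of [10]. For odd $N$ and bounded $k$ we have the order of the threshold but not its constant, which for $k=1$ is strictly below $h_*$. Pressures comparable to $CN$ and competition among more than two sides also remain open.
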